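\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\vp}{\varphi}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Snyder-type spacetimes and quasi-Hopf Poincar\'e algebra:\\ exact twist, $R$-matrix and statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the addition of momenta, the twist and the $R$-matrix of all generalised Snyder models to all orders in the deformation parameter. After a redefinition of the momenta, the twist can be written in terms of Poincar\'e generators alone. Every model therefore carries a triangular quasi-Hopf Poincar\'e symmetry, whose coassociator and antipode we also obtain. For Snyder space, in any realisation, the $R$-matrix is a single elementary exponential, which describes a Thomas--Wigner rotation. In this case the twisted statistics of any number of massive particles is also constructed for finite positive values of the deformation parameter.
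\end{abstract}

\section{Introduction}
The oldest model of noncommutative spacetime is due to Snyder \cite{Snyder}, who showed that a fundamental length can coexist with Lorentz symmetry. Its momenta add according to a law which is neither commutative nor associative. This law was derived in \cite{BM} from realisations of the coordinates, and in \cite{GL} from the coset structure of momentum space.

In \cite{MMMS}, Meljanac, Meljanac, Mignemi and \v Strajn studied a larger class of models, in which the commutator of the coordinates contains an arbitrary function of $p^2$. They found the addition of momenta, the twist and the $R$-matrix to first order in the deformation parameter $\beta$, and conjectured a closed form of the twist for the Snyder realisation. The algebraic structure of the deformed symmetry was left open.

The conjectured twist was shown to give the correct coproduct in \cite{Twist}. There it was also observed that it generates a quasi-bialgebra, while the inclusion of an antipode remained open. Moreover, a twist of the form $e^{-ip\ot x}e^{i\cK^{-1}(p)\ot\hat x}$ is known for every realisation \cite{MMMS,Review}. A different line of work restores associativity by adding tensorial coordinates \cite{GL,Ext}, and so changes the model.

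However, these twists belong to the Heisenberg algebra and not to the Poincar\'e algebra. They do not preserve the mass of a particle, and the same is true of the $R$-matrices built from them. Hence they cannot be used as they stand to exchange physical particles. An $R$-matrix written in terms of Poincar\'e generators was given in \cite{MMMS} to first order, and to our knowledge has not been extended further.

The situation is better understood for the $\kappa$-Poincar\'e algebra. Young and Zegers related the covariant exchange of particles to a triangular quasi-Hopf structure \cite{YZ1}, and proved by cohomological methods that this structure arises from a cochain twist \cite{YZ2}. Their theorem concerns contractions of coassociative quantum groups and does not cover Snyder spaces, but we adopt their point of view. We also use the idea of generating an addition law through a change of two-particle variables that preserves both masses, which was developed to second order in the inverse Planck mass in \cite{CCR}.

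In this paper we solve the problem for the whole class of models of \cite{MMMS}, to all orders and in any dimension $n\ge3$. In section 2 the addition of momenta is reduced to quadratures. In section 3 we obtain an explicit twist in the Poincar\'e--Weyl algebra, and determine exactly for which realisations the dilatation can be dispensed with. In section 4 we show that, for every realisation, the Poincar\'e algebra itself becomes a triangular quasi-Hopf algebra, and calculate its $R$-matrix, coassociator and antipode. Section 5 treats Snyder space proper, including the Snyder and Maggiore realisations. Up to that point we work with formal power series in $\beta$. In section 6 the twisted statistics on Snyder space is defined for finite $\beta>0$.

\section{Generalised Snyder spaces and addition of momenta}
Let $x_\mu$ and $p_\mu$ be canonical variables, with $[p_\mu,x_\nu]=-i\eta_{\mu\nu}$ and $\eta={\rm diag}(-1,1,\dots,1)$. The models of \cite{MMMS} are defined by
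\begin{equation}\label{real}
\hat x_\mu=x_\mu\vp_1(u)+\beta\,x\!\cdot\!p\,p_\mu\vp_2(u)+\beta p_\mu\chi(u),\qquad u=\beta p^2,
\end{equation}
where $\vp_1$, $\vp_2$, $\chi$ are power series, the first two real, and $\vp_1(0)=1$. With $M_{\mu\nu}=x_\mu p_\nu-x_\nu p_\mu$ one has
\begin{equation}\label{psi}
[\hat x_\mu,\hat x_\nu]=i\beta M_{\mu\nu}\psi,\qquad\psi=\vp_1\vp_2-2\vp_1'\vp_L,\qquad\vp_L\equiv\vp_1+u\vp_2 .
\end{equation}
Snyder space corresponds to $\psi=1$. Its best known realisations are the Snyder one, $\vp_1=\vp_2=1$, and the Maggiore one \cite{Mag}, $\vp_1=\sqrt{1-u}$, $\vp_2=0$.

We recall how the addition of momenta is defined \cite{MMMS,Twist,Review}. One has $e^{i\lambda k\cdot\hat x}\triangleright e^{iq\cdot x}=e^{i\cP\cdot x+i\cQ}$, where $\cP(\lambda k,q)$ and $\cQ(\lambda k,q)$ solve
\begin{equation}\label{flow}
\frac{d\cP}{d\lambda}=\vp_1\,k+\beta\vp_2\,(k\!\cdot\!\cP)\,\cP,\qquad\frac{d\cQ}{d\lambda}=\beta\chi\,k\!\cdot\!\cP .
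\end{equation}
Here $\vp_1$, $\vp_2$, $\chi$ are evaluated at $u=\beta\cP^2$, and $\cP=q$, $\cQ=0$ at $\lambda=0$. Setting $\cK(k)=\cP(k,0)$ and $k^W=\cK^{-1}(k)$, the star product is
\begin{equation}\label{star}
\begin{gathered}
e^{ik\cdot x}\star e^{iq\cdot x}=e^{i(k\op q)\cdot x+i\cG(k,q)},\\
k\op q=\cP(k^W,q),\qquad\cG(k,q)=\cQ(k^W,q)-\cQ(k^W,0).
\end{gathered}
\end{equation}
We also write $k=p\ot1$ and $q=1\ot p$, so that the coproduct reads
\begin{equation}\label{cop}
\Delta p_\mu=(k\op q)_\mu,\qquad\Delta M_{\mu\nu}=\Delta_0M_{\mu\nu},
\end{equation}
with $\Delta_0$ the primitive coproduct. Until section 6, all functions of momenta are power series in $\beta$ with polynomial coefficients. We call such a function of $k$ and $q$ a scalar if its coefficients are polynomials in $k^2$, $q^2$ and $k\cdot q$.

Equations \eqref{flow} can be integrated by a rescaling of the momenta. Transformations of this kind are known to connect the realisations of Snyder space \cite{BM,MB}. We define $g$, $\gamma$ and $f$ by
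\begin{equation}
g(u)=\exp\Big(-\frac12\int_0^u\frac{\vp_2}{\vp_L}\Big),\qquad\gamma(u)=\frac12\int_0^u\frac{\chi}{\vp_L},\qquad f(ug^2)=g\,\vp_1,
\end{equation}
and put $\bar p=g(u)\,p$ and $\bar u=\beta\bar p^2=ug^2$. Along a solution of \eqref{flow} one has $du/d\lambda=2\beta\vp_L\,k\!\cdot\!\cP$, and hence
\begin{equation}\label{line}
\frac{d\bar\cP}{d\lambda}=f(\beta\bar\cP^2)\,k,\qquad\frac{d\cQ}{d\lambda}=\frac{d\gamma}{d\lambda}.
\end{equation}
Moreover, $d\bar u/du=g^2\vp_1/\vp_L$, so that \eqref{psi} becomes
\begin{equation}\label{fpsi}
\psi=-\,d(f^2)/d\bar u,\qquad f(0)=1 .
\end{equation}

According to \eqref{line}, $\bar\cP$ moves along a straight line, and the variables can be separated. For $q=0$ this gives
\begin{equation}\label{weyl}
p^W=h(\bar u)\,\bar p\equiv\rho_p\,p,\qquad h(\bar u)=\int_0^1\frac{d\lambda}{f(\lambda^2\bar u)} .
\end{equation}
For generic $q$ we obtain the exact addition law
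\begin{equation}\label{add}
\overline{k\op q}=\bar q+T\,\bar k,\qquad\int_0^T\frac{d\lambda}{f\big(\beta(\bar q+\lambda\bar k)^2\big)}=h(\beta\bar k^2),
\end{equation}
where the second equation has a unique scalar solution $T=1+O(\beta)$. The phase in \eqref{star} is
\begin{equation}\label{G}
\cG(k,q)=\gamma\big(\beta(k\op q)^2\big)-\gamma(\beta k^2)-\gamma(\beta q^2).
\end{equation}

We say that a realisation is of Weyl type if $\cK(k)=k$. By \eqref{flow}, this is equivalent to $\vp_L=1$. (No other property of the Weyl realisations of Lie algebras is implied, cf.\ \cite{MSK}.) Every model can be brought to this form. Indeed, a rescaling of $\cP$ by a function of $\cP^2$ preserves the form of \eqref{flow}, and in the variable $p^W$ the solution starting from the origin is $\lambda k$. The resulting Weyl-type realisation has the same $\bar p$ and $f$, and its addition law $\op_W$ satisfies
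\begin{equation}\label{addW}
(k\op q)^W=k^W\op_Wq^W .
\end{equation}

\section{Twist to all orders}
From now on $p_\mu$, $M_{\mu\nu}$ and the dilatation $D$, realised above as $x\cdot p$, are treated as abstract generators, so that the results hold for any spin. For a matrix $\xi=\xi_0+\sigma1$, with $\xi_0\in so(1,n-1)$, let $L(\xi)=\frac i2\xi_0^{\mu\nu}M_{\mu\nu}+i\sigma D$. The Poincar\'e--Weyl algebra is then
\begin{equation}\label{alg}
[p_\mu,p_\nu]=0,\qquad[p,L(\xi)]=\xi p,\qquad[L(\xi),L(\xi')]=L([\xi,\xi']).
\end{equation}
We denote by $H$ the enveloping algebra of the Poincar\'e subalgebra over $\mathbb C[[\beta]]$, with tensor products completed in $\beta$.

\subsection{Ordered exponentials}
Consider $N$ copies of \eqref{alg}, with momenta $\bk=(k_1,\dots,k_N)$, and matrices $\Lambda_j(\bk)=e^{\xi_j(\bk)}$ with $\xi_j=O(\beta)$. We write $\Lambda\bk=(\Lambda_1(\bk)k_1,\dots,\Lambda_N(\bk)k_N)$ and define
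\begin{equation}\label{E}
E(\Lambda)=E(\Lambda_1,\dots,\Lambda_N)=\exp\Big[\sum_jL_j\big(\xi_j(\by)\big)\Big]\Big|_{\by\to\bk} .
\end{equation}
Here $\by$ are auxiliary commuting variables, which are replaced by $\bk$ after being moved to the right of all the generators. These elements obey
\begin{align}
\phi(\bk)\,E(\Lambda)&=E(\Lambda)\,\phi(\Lambda\bk),\label{E1}\\
E(\Lambda')E(\Lambda)&=E(\Lambda''),\qquad\Lambda''_j(\bk)=\Lambda'_j(\Lambda\bk)\,\Lambda_j(\bk),\label{E2}
\end{align}
for any function $\phi$ of the momenta.

To prove \eqref{E1}, note that by \eqref{alg} the function $\phi(\bk)$ becomes $\phi(\Lambda(\by)\bk)$ when it is moved through the exponential in \eqref{E}, and then set $\by\to\bk$. To prove \eqref{E2}, move the momenta contained in $E(\Lambda')$ through $E(\Lambda)$ by means of \eqref{E1}. This leaves the product of two ordinary exponentials, with parameters $\xi'(\Lambda\by)$ and $\xi(\by)$, to which the Baker--Campbell--Hausdorff formula applies.

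Two further properties follow from the definition. If the $\xi_j$ are covariant tensors, all indices in $E(\Lambda)$ are contracted, and it commutes with the total Lorentz generators. Also, since $L$ and $p$ are primitive,
\begin{equation}\label{E3}
(\Delta_0\ot1)E(\Lambda_1,\Lambda_2)=E(\Lambda_1,\Lambda_1,\Lambda_2),
\end{equation}
where the matrices on the right are evaluated at $(k_1+k_2,k_3)$. The same rule holds for any number of factors.

We shall also need the adjoint, defined by taking $p_\mu$ and $M_{\mu\nu}$ hermitian. If the $\Lambda_j$ are real Lorentz transformations, then
\begin{equation}\label{E4}
E(\Lambda)^\dagger E(\Lambda)=1/J,\qquad J=\det\frac{\partial(\Lambda\bk)}{\partial\bk}.
\end{equation}
To see this, expand $\xi=\xi^Ae_A$ in a basis of the $N$ Lorentz algebras, and set $L_A=L(e_A)=-L_A^\dagger$. Let $E_\lambda=E(e^{\lambda\xi})$, let $\pi_\lambda$ be the map $\bk\mapsto e^{\lambda\xi}\bk$, and let $\nu^A=\xi^A\circ\pi_\lambda^{-1}$. Then $dE_\lambda/d\lambda=L_AE_\lambda\xi^A=L_A\nu^AE_\lambda$. The velocity field of $\pi_\lambda$ is $V=\nu^Ae_A\bk$, and $[L_A,\nu^A]=-\dv V$ because the $e_A$ are traceless. Therefore
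\begin{equation}
\frac d{d\lambda}\big(E_\lambda^\dagger E_\lambda\big)=-E_\lambda^\dagger(\dv V)E_\lambda=-E_\lambda^\dagger E_\lambda\,(\dv V)\circ\pi_\lambda .
\end{equation}
By Liouville's formula, the inverse Jacobian of $\pi_\lambda$ solves the same equation with the same initial value, and \eqref{E4} follows.

\subsection{Realisations of Weyl type}
Let $\vp_L=1$ and $\chi=0$. In view of \eqref{E1}, we look for Lorentz transformations such that
\begin{equation}\label{goal}
\Lambda_1k+\Lambda_2q=k\op q .
\end{equation}
We introduce the notation
\begin{equation}
z=k\!\cdot\!q,\qquad\Gamma=z^2-k^2q^2,\qquad\omega^{\mu\nu}=k^\mu q^\nu-q^\mu k^\nu .
\end{equation}
The matrix $\omega$ generates the Lorentz transformations of the plane spanned by $k$ and $q$. It satisfies $\omega^3=\Gamma\omega$ and, for $v$, $v'$ in this plane,
\begin{equation}\label{om}
\begin{gathered}
\omega k=zk-k^2q,\qquad\omega q=q^2k-zq,\qquad\omega^2v=\Gamma v,\\
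q\!\cdot\!\omega k=-k\!\cdot\!\omega q=\Gamma,\qquad\omega v\!\cdot\!\omega v'=-\Gamma\,v\!\cdot\!v' .
\end{gathered}
\end{equation}

The solution of \eqref{flow} has the form $\cP=A_\lambda k+B_\lambda q$ with scalar coefficients. Since $\vp_1=1-u\vp_2$, the equation can be written as $d\cP/d\lambda=k-\beta\vp_2B_\lambda\,\omega\cP$. Integrating, we get
\begin{equation}\label{v}
P\equiv k\op q=k+q+\omega v,\qquad v=-\beta\int_0^1\vp_2B_\lambda\cP\,d\lambda\equiv ak+bq .
\end{equation}
Thus $a$ and $b$ are scalars of order $\beta$. By \eqref{om}, they can be read off from the addition law \eqref{add} as
\begin{equation}\label{ab}
a=\frac{q\cdot(P-k-q)}\Gamma,\qquad b=-\frac{k\cdot(P-k-q)}\Gamma ,
\end{equation}
and \eqref{v} shows that the division by $\Gamma$ is exact at every order. One also finds
\begin{equation}\label{PP}
P^2=(k+q)^2+2\Gamma w,\qquad P\!\cdot\!k=k^2+z-b\Gamma,\qquad P\!\cdot\!\omega k=\Gamma(1-k\!\cdot\!v),
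\end{equation}
where $w=a-b-\frac12v^2$.

We write the unknown matrices in Cayley form,
\begin{equation}\label{cay}
\Lambda_j=\frac{1+t_j\omega}{1-t_j\omega}=e^{\theta_j\omega},\qquad\theta_j=\frac2{\sqrt\Gamma}\artanh\big(t_j\sqrt\Gamma\big),
\end{equation}
where the expansion of $\theta_j$ contains only non-negative integer powers of $\Gamma$. Then $k'=\Lambda_1k=[(1+t_1^2\Gamma)k+2t_1\omega k]/(1-t_1^2\Gamma)$. Equation \eqref{goal} requires $(P-k')^2=q^2$, that is $P\cdot k'=k^2+z+\Gamma w$. Using \eqref{PP} and cancelling a factor $\Gamma$, this condition becomes
\begin{equation}
\big[2(k^2+z)+\Gamma(w-b)\big]t_1^2+2(1-k\!\cdot\!v)\,t_1-(b+w)=0 .
\end{equation}
Because $(k\cdot v)^2-k^2v^2=b^2\Gamma$, one quarter of the discriminant equals $1+2zw+\Gamma w^2$. The condition $(P-q')^2=k^2$ for $q'=\Lambda_2q$ is obtained by the exchange $k\leftrightarrow q$, $a\leftrightarrow-b$, $t_1\to-t_2$, which leaves $w$ unchanged. The roots of order $\beta$ are
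\begin{equation}\label{t}
t_1=\frac{a-\frac12v^2}{1-k\cdot v+r},\qquad t_2=\frac{b+\frac12v^2}{1+q\cdot v+r},\qquad r=\sqrt{1+2zw+\Gamma w^2}.
\end{equation}
The denominators equal $2+O(\beta)$, so that $t_1$ and $t_2$ are scalars.

These conditions are also sufficient. The vectors $k'$ and $P-q'$ have the same square and the same product with $P$. Their difference $d_1k+d_2q$ is thus orthogonal to $P$ and to $k'+P-q'$. This is a homogeneous linear system for $d_1$, $d_2$ with determinant $2\Gamma+O(\beta)\ne0$. Hence $d_1=d_2=0$ and \eqref{goal} holds.

We conclude that the twist is
\begin{equation}\label{FW}
\cF_W^{-1}=E(\Lambda_1,\Lambda_2)=\ :\!\exp\Big[i(M_{\mu\nu}\ot1)\,k^\mu q^\nu\theta_1+i(1\ot M_{\mu\nu})\,k^\mu q^\nu\theta_2\Big]\!:\ ,
\end{equation}
with $\theta_j$ given by \eqref{ab}, \eqref{cay} and \eqref{t}, and with the momenta ordered to the right. It belongs to $H\ot H$. By \eqref{E1}, \eqref{goal} and covariance, $\cF_W\Delta_0(\cdot)\cF_W^{-1}$ is the coproduct \eqref{cop}. Since $e^{L(\xi)}\triangleright e^{ik\cdot x}=e^{i(e^\xi k)\cdot x}$, it also reproduces the star product \eqref{star}. Finally, $\omega$ vanishes for $k=0$ or $q=0$, so that $(\epsilon\ot1)\cF_W=(1\ot\epsilon)\cF_W=1$, where $\epsilon$ is the counit.

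Let us call planar a pair $(e^{\theta_1\omega},e^{\theta_2\omega})$ with arbitrary scalars $\theta_j=O(\beta)$. Acting on $(k,q)$, such a pair multiplies $\omega$ by a scalar $1+O(\beta)$. Hence planar pairs form a group under \eqref{E2}, inverses being found order by order. The solution of \eqref{goal} is unique in this group. In fact, at the lowest order at which two solutions differ one would have $\delta\theta_1\,\omega k+\delta\theta_2\,\omega q=0$, whereas $\omega k$ and $\omega q$ are independent for $\Gamma\ne0$. For later use we note that, by \eqref{PP},
\begin{equation}\label{Z}
k'\!\cdot\!q'=Z\equiv z+\Gamma w,\qquad\omega(k',q')=r\,\omega ,
\end{equation}
where the second relation follows from $Z^2-k^2q^2=r^2\Gamma$.

\subsection{Generic realisations}
For an arbitrary realisation \eqref{real}, let $\cF_W$ be the twist of the law $\op_W$, and consider the element $U=E(\rho_p)\,e^{-i\gamma(u)}$, where $\rho_p$ acts as a dilatation. It commutes with $M_{\mu\nu}$ and satisfies $U^{-1}pU=p^W$. We set
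\begin{equation}\label{gauge}
\cF^{-1}=\Delta_0(U^{-1})\,\cF_W^{-1}\,(U\ot U).
\end{equation}
Using \eqref{E1}--\eqref{E3}, \eqref{G} and \eqref{addW}, this becomes
\begin{equation}\label{F}
\cF^{-1}=E\Big(\frac{\rho_k}{\rho_{k\op q}}\,\Lambda_1(k^W,q^W),\ \frac{\rho_q}{\rho_{k\op q}}\,\Lambda_2(k^W,q^W)\Big)\,e^{i\cG(k,q)} .
\end{equation}
The two transformed momenta add up to $(k^W\op_Wq^W)/\rho_{k\op q}=k\op q$. Therefore \eqref{F} is a twist of the Poincar\'e--Weyl algebra that gives the coproduct \eqref{cop} and the star product \eqref{star} for every model.

The dilatation cannot be avoided: \emph{a twist $\cF=1+O(\beta)$ in $H\ot H$ relating $\Delta_0$ to \eqref{cop} exists if and only if $\vp_L=1$.} Since the coproduct does not depend on $\chi$, only the necessity remains to be shown.

Suppose that such a twist exists for $\vp_L=1+c_0u^l+\dots$, with $c_0\ne0$ and $l\ge1$. Then $\cK(k)=k\,[1+c_0(\beta k^2)^l/(2l+1)+\dots]$, and \eqref{addW} gives $(k\op q)^2=(k\op_Wq)^2+2\beta^l\delta+O(\beta^{l+1})$, with
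\begin{equation}
\delta=\frac{c_0}{2l+1}\,(k+q)\cdot\big[(k+q)^{2l}(k+q)-k^{2l}k-q^{2l}q\big].
\end{equation}
As $k^2$ and $q^2$ are central in $H\ot H$, the element $X=\cF_W^{-1}\cF=1+\sum_j\beta^jX_j$ satisfies $XzX^{-1}=z+\beta^l\delta+O(\beta^{l+1})$. It follows that $[X_l,z]=\delta$.

The complexified Poincar\'e algebra coincides with the complexified Euclidean algebra, and so acts on the smooth functions on the unit sphere $S^{n-1}$, with $p$ acting by multiplication. In this representation $X_l$ is a differential operator on $S^{n-1}\times S^{n-1}$, and $[X_l,e^{\lambda z}]=\lambda\delta\,e^{\lambda z}$. We apply this identity to the constant function and integrate. After an integration by parts, we obtain
\begin{equation}
\lambda\,\Big|\int\delta\,e^{\lambda z}\Big|\le C\int e^{\lambda z},
\end{equation}
with $C$ independent of $\lambda>0$. For $\lambda\to\infty$ the weight concentrates on $k=q$, so $\delta$ must vanish there. But its value is $4c_0(4^l-1)/(2l+1)$, which is a contradiction.

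\section{Quasi-Hopf structure}
We use the following theorem of Drinfeld \cite{Dr,Majid}. Let $H$ be a cocommutative Hopf algebra with coproduct $\Delta_0$, antipode $S$ and product $m$, and let $\cF\in H\ot H$ be invertible, with $(\epsilon\ot1)\cF=(1\ot\epsilon)\cF=1$. Then $H$, with the coproduct $\Delta=\cF\Delta_0(\cdot)\cF^{-1}$ and the same $\epsilon$ and $S$, is a triangular quasi-Hopf algebra with
\begin{equation}\label{dr}
\begin{gathered}
R=\tilde\cF\cF^{-1},\qquad\Phi=(1\ot\cF)\,(1\ot\Delta_0)(\cF)\,(\Delta_0\ot1)(\cF^{-1})\,(\cF^{-1}\ot1),\\
\alpha_S=m(S\ot1)\cF^{-1},\qquad\beta_S=m(1\ot S)\cF ,
\end{gathered}
\end{equation}
where a tilde denotes the exchange of the two factors. In particular, the pentagon and hexagon identities hold, $\tilde RR=1$, and for all $X\in H$
\begin{equation}
\begin{gathered}
R\,\Delta X\,R^{-1}=\tilde\Delta X,\qquad(1\ot\Delta)\Delta X=\Phi\,(\Delta\ot1)\Delta X\,\Phi^{-1},\\
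S(X_{(1)})\,\alpha_SX_{(2)}=\epsilon(X)\alpha_S,\qquad X_{(1)}\beta_SS(X_{(2)})=\epsilon(X)\beta_S .
\end{gathered}
\end{equation}

The theorem applies directly to \eqref{FW}. For a generic realisation, the substitution $p\to p^W$, $M_{\mu\nu}\to M_{\mu\nu}$ is an automorphism of $H$. It commutes with $S$ and, by \eqref{addW}, carries the Weyl-type coproduct into \eqref{cop}. Hence \emph{for every model \eqref{real}, the Poincar\'e algebra $H$ with the coproduct \eqref{cop} is a triangular quasi-Hopf algebra.} The same $R$ and $\Phi$ follow from the twist \eqref{gauge}, since in \eqref{dr} the factors $\Delta_0(U)$ cancel and the remaining ones implement this automorphism. It is thus enough to calculate \eqref{dr} for the Weyl type, and to replace $p$ by $p^W$ at the end.

The $R$-matrix has the form $R^{-1}=E(W_1,W_2)$ with a planar pair, because $\tilde\cF_W^{-1}=E(e^{-\tilde\theta_2\omega},e^{-\tilde\theta_1\omega})$ and planar pairs form a group. We regard scalars as functions of $z$ at fixed $k^2$ and $q^2$, and put $z_*=W_1k\cdot W_2q$ and $\omega(W_1k,W_2q)=\kappa\omega$. Applying \eqref{E2} and \eqref{Z} to $\cF_W^{-1}R^{-1}=\tilde\cF_W^{-1}$, we find
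\begin{equation}\label{Rgen}
\begin{gathered}
W_1=e^{-[\tilde\theta_2(z)+\kappa\theta_1(z_*)]\,\omega},\qquad W_2=e^{-[\tilde\theta_1(z)+\kappa\theta_2(z_*)]\,\omega},\\
Z(z_*)=\tilde Z(z),\qquad\kappa=\tilde r(z)/r(z_*).
\end{gathered}
\end{equation}
This determines $R$ to all orders through the inversion of the single function $Z(z)=z+O(\beta)$. By the uniqueness argument of section 3.2, $(W_1,W_2)$ can also be characterised as the only planar pair for which
\begin{equation}\label{Rchar}
W_1k\op W_2q=q\op k .
\end{equation}

As a check, let $s=\psi(0)$, which for the Weyl type equals $3\vp_2(0)$. To first order, \eqref{v} and \eqref{t} give $\theta_1=a=-\beta s/6$ and $\theta_2=b=-\beta s/3$, so that
\begin{equation}\label{R1}
R=1-\frac{i\beta s}2\,\Delta_0M_{\mu\nu}\,p^\mu\ot p^\nu+O(\beta^2).
\end{equation}
The first order term is $-i$ times the classical $R$-matrix of \cite{MMMS}, in the form given there in terms of Lorentz generators.

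The coassociator follows from \eqref{E2} and \eqref{E3}. With $k_{12}=k_1\op k_2$ and $k_{23}=k_2\op k_3$, it is $\Phi=E_{1(23)}^{-1}E_{(12)3}$, where
\begin{equation}
\begin{aligned}
E_{(12)3}&=E\big(\Lambda_1(k_{12},k_3)\Lambda_1(k_1,k_2),\ \Lambda_1(k_{12},k_3)\Lambda_2(k_1,k_2),\ \Lambda_2(k_{12},k_3)\big),\\
E_{1(23)}&=E\big(\Lambda_1(k_1,k_{23}),\ \Lambda_2(k_1,k_{23})\Lambda_1(k_2,k_3),\ \Lambda_2(k_1,k_{23})\Lambda_2(k_2,k_3)\big).
\end{aligned}
\end{equation}
It is trivial precisely for commutative spacetime, as found to first order in \cite{MMMS}. Indeed, if $\psi=0$, then $f=1$, $v=0$ and $\cF_W=1$. Conversely, if $\Phi=1$ the addition is associative, and
\begin{equation}
k\op(q\op p)-q\op(k\op p)=(k\op q)\op p-(q\op k)\op p .
\end{equation}
On the left, the term bilinear in $k$ and $q$ is the commutator of two vector fields \eqref{flow}, which by \eqref{psi} equals $\beta\psi\,\omega p$ up to a sign. On the right there is no such term, since $k\op q-k-q$ is at least cubic. Hence $\psi=0$.

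We finally consider the antipode, $S(p_\mu)=-p_\mu$, $S(M_{\mu\nu})=-M_{\mu\nu}$. The twist $\cF_W$ is itself the ordered exponential of a planar pair, so every term of $\cF_W-1$ ends with a function of the momenta that vanishes for $q=-k$. In $m(1\ot S)\cF_W$ these functions are evaluated at $(p,-p)$, and therefore $\beta_S=1$.

To calculate $\alpha_S$ we need the momenta on the left. From \eqref{E4} and \eqref{E1} we have $\cF_W^{-1}=\hat J^{-1}\cF_W^\dagger$, where $\hat J(\Lambda\bk)=J(\bk)$. Every term of $\cF_W^\dagger-1$ begins with a function that vanishes for $q=-k$, and $\Lambda$ fixes these points. Hence $\alpha_S=1/J(-p,p)$.

In the variables $(k,k+q)$, the differential of $\Lambda$ at such a point is block triangular, and $J$ reduces to $\det\partial(k\op q)/\partial q$. A variation $\delta q$ parallel to $k$ gives $\delta P=\delta q$, by \eqref{v}. A variation orthogonal to $k$ leaves all scalars unchanged, and \eqref{add} gives $\delta P=\delta\bar P=\delta\bar q=\delta q/h$. We thus obtain
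\begin{equation}\label{anti}
\alpha_S=h(\beta\bar p^2)^{\,n-1},\qquad\beta_S=1 .
\end{equation}
This can be checked by expanding \eqref{FW} directly. Since $p^\mu M_{\mu\nu}p^\nu=-i(n-1)p^2$, one gets $\alpha_S=1+(n-1)(a-b)p^2+O(\beta^2)$, in agreement with $h=1+s\beta p^2/6+O(\beta^2)$.

\section{$R$-matrix and twist for Snyder space}
For $\psi=1$, eq.\ \eqref{fpsi} gives $f=\sqrt{1-\bar u}$, so that $\bar p$ is the momentum of the Maggiore realisation and $h=\arcsin\sqrt{\bar u}/\sqrt{\bar u}$. Equation \eqref{add} is then the known law \cite{BM,GL}
\begin{equation}\label{T}
T=c_q-\frac{\beta\,\bar k\cdot\bar q}{1+c_k},\qquad c_{k\op q}=c_kc_q-\beta\,\bar k\!\cdot\!\bar q,\qquad c_p\equiv\sqrt{1-\beta\bar p^2}.
\end{equation}
Any other constant value of $\psi$ is obtained by rescaling $\beta$.

Let $\bar P=\bar q+T\bar k$ and $\bar P'=\bar k+\tilde T\bar q$ be the sums in the two orders, let $\bar\omega$ and $\bar\Gamma$ be built from $\bar k$ and $\bar q$, and define
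\begin{equation}
\cN=(1+c_k)(1+c_q)-\beta\,\bar k\!\cdot\!\bar q=(1+c_k)(1+T)=(1+c_q)(1+\tilde T).
\end{equation}
Using \eqref{om}, $\beta\bar k^2=1-c_k^2$ and $\beta\bar q^2=1-c_q^2$, we find
\begin{equation}
\frac\beta\cN\,\bar\omega(\bar P+\bar P')=\frac{\beta\,\bar\omega\bar k}{1+c_k}+\frac{\beta\,\bar\omega\bar q}{1+c_q}=(1-T)\bar k-(1-\tilde T)\bar q=\bar P'-\bar P .
\end{equation}
This means that
\begin{equation}\label{W}
q\op k=W(k\op q),\qquad W=\frac{\cN+\beta\bar\omega}{\cN-\beta\bar\omega}.
\end{equation}
The matrix $W$ is the Thomas--Wigner rotation. Relations like \eqref{W} are familiar from the addition of velocities \cite{Ungar}, and this rotation appears for Snyder momenta in \cite{GL}.

By covariance, the planar pair $(W,W)$ solves \eqref{Rchar}, and uniqueness gives $R^{-1}=E(W,W)$. A common transformation of $k$ and $q$ in their plane leaves $\omega$ and all scalars unchanged. By \eqref{E2}, $E(W^\lambda,W^\lambda)$ is then a one-parameter group, and the ordering prescription can be dropped. For every realisation of Snyder space we obtain
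\begin{equation}\label{R}
R=\exp\Big\{-\frac{2i}{\sqrt{\bar\Gamma}}\,\artanh\Big(\frac{\beta\sqrt{\bar\Gamma}}\cN\Big)\,\Delta_0M_{\mu\nu}\;\bar p^\mu\ot\bar p^\nu\Big\},
\end{equation}
whose expansion agrees with \eqref{R1}.

For the Maggiore realisation $\bar p=p$, while for the Snyder realisation $\bar p=p/\sqrt{1+u}$. In both cases \eqref{R} holds with all bars removed and with
\begin{equation}
\cN=\big(1+\sqrt{1\pm\beta p^2}\,\big)\ot\big(1+\sqrt{1\pm\beta p^2}\,\big)-\beta\,p_\alpha\ot p^\alpha ,
\end{equation}
where the upper sign refers to the Snyder realisation. The corresponding twists are given by \eqref{F}, with
\begin{equation}
\rho_p=\frac{\arctan\sqrt u}{\sqrt u}\quad\text{(Snyder)},\qquad\rho_p=\frac{\arcsin\sqrt u}{\sqrt u}\quad\text{(Maggiore)},
\end{equation}
and with $k$, $q$, $P$ replaced in \eqref{ab}--\eqref{t} by $\rho_kk$, $\rho_qq$, $\rho_{k\op q}(k\op q)$. They contain only elementary functions.

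These twists give the same star products as those of \cite{MMMS,Twist}, but they are different operators. The latter leave the first momentum fixed and shift the second by $k\op q-k-q$. For the Snyder realisation, the $R$-matrix built in that way changes $q^2$ by $\beta(z^2+2zq^2+k^2q^2)+O(\beta^2)$, whereas \eqref{R} commutes with the Casimir operators of both particles.

Among the generalised models, \emph{$W_1=W_2$ holds only if $\psi$ is constant.} Indeed, by \eqref{Rchar} it implies that $\bar P^2$ is symmetric in $k$ and $q$. If $\psi$ is not constant, \eqref{fpsi} gives $f=\sqrt{1-s\bar u}+c_0\bar u^l+\dots$, with $c_0\ne0$ and $l\ge2$. By \eqref{add}, $\bar P^2$ then differs from its symmetric value for $\psi=s$ by
\begin{equation}
2c_0\beta^l\,(\bar k^2+\bar k\!\cdot\!\bar q)\int_0^1\big[(\bar q+\lambda\bar k)^{2l}-(\lambda\bar k)^{2l}\big]\,d\lambda+O(\beta^{l+1}).
\end{equation}
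For $\bar k\cdot\bar q=0$, the coefficients of $\bar k^{2l}\bar q^2$ and $\bar k^2\bar q^{2l}$ are in the ratio $l/(2l-1)\ne1$, so the symmetry fails.

\section{Twisted statistics for finite $\beta$}
For massive particles on Snyder space, the construction makes sense beyond formal power series. Let $\beta=\ell^2>0$ and use Weyl-type momenta. A momentum $k$ of mass $m_1>0$ in the forward cone has $c_k=\cosh\ell m_1$ and $\bar k=k\sinh(\ell m_1)/\ell m_1$. For two such momenta, \eqref{T} gives $T>0$. Hence $k\op q$ lies in the forward cone and in the plane of $k$ and $q$. Its mass $m_{12}$ satisfies
\begin{equation}\label{cos}
\cosh\ell m_{12}=\cosh\ell m_1\cosh\ell m_2+\sinh\ell m_1\sinh\ell m_2\cosh\zeta,
\end{equation}
where $\zeta\ge0$ is the relative rapidity. As $\zeta$ runs over $(0,\infty)$, $m_{12}$ increases from $m_1+m_2$ to infinity with positive derivative. The equation $m_{12}^2=m_1^2+m_2^2+2m_1m_2\cosh\zeta'$ therefore defines a diffeomorphism $\zeta\mapsto\zeta'$ of $(0,\infty)$, which depends smoothly on the masses.

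For either addition law, a non-collinear pair with given masses is specified by its oriented plane, its relative rapidity, and the direction of its total momentum in the plane. We keep the plane and the direction fixed and replace $\zeta$ by $\zeta'$. This gives a Lorentz covariant diffeomorphism $(k,q)\mapsto(k',q')$ of the set of non-collinear pairs, with $k'+q'=k\op q$. Let $\Lambda_1$ and $\Lambda_2$ be the boosts of the plane that take $k$ to $k'$ and $q$ to $q'$. They are analytic in $\beta$ near zero and solve \eqref{goal}, so by uniqueness their expansions are those of section 3.2.

The states of a particle of given mass and spin are square integrable sections of a hermitian bundle over the mass shell, on which the covering of the Lorentz group acts isometrically \cite{Wigner}. Boosts lift to this covering through the exponential map. On two-particle states we define
\begin{equation}\label{U}
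(\cU_2\Psi)(k',q')=J(k,q)^{-1/2}\,(\Lambda_1\ot\Lambda_2)\,\Psi(k,q),
\end{equation}
where $J$ is now the Jacobian with respect to the invariant measure on the mass shells. Collinear pairs have measure zero, so $\cU_2$ is unitary. It commutes with Lorentz transformations and satisfies $\cU_2^{-1}(k+q)\,\cU_2=k\op q$. It is the finite counterpart of $\cF_W^{-1}J^{1/2}$, cf.\ \eqref{E4}.

For $N$ particles, let $Q=k_2+\dots+k_N$. We define $\cV_N$ as in \eqref{U}, acting with $\Lambda_1(k_1,Q)$ on the first particle and with $\Lambda_2(k_1,Q)$ on all the others. The underlying map is a diffeomorphism of the set where $k_1$ and $Q$ are not collinear, because the transformed pair $(k_1',Q')$ determines $(k_1,Q)$ and hence both boosts. This set has full measure. By induction, $\cU_N=\cV_N(1\ot\cU_{N-1})$ is unitary, commutes with Lorentz transformations, and satisfies
\begin{equation}\label{tot}
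\cU_N^{-1}(k_1+\dots+k_N)\,\cU_N=k_1\op\big(k_2\op(\dots\op k_N)\big).
\end{equation}

It follows that, for identical particles, the operators $\cU_N^{-1}\pi\,\cU_N$, with $\pi$ an ordinary permutation, form a unitary representation of the symmetric group. They commute with Lorentz transformations and with the deformed total momentum \eqref{tot}. Bosons and fermions are defined by the trivial and the sign representations. The resulting Fock spaces are unitarily equivalent, as representations of the Poincar\'e group, to the undeformed ones.

For two particles the exchange acts on the momenta as
\begin{equation}
(k,q)\longmapsto(W^{-1}q,\,W^{-1}k).
\end{equation}
In fact, in the forward cone $\beta\sqrt{\bar\Gamma}\le-\beta\,\bar k\cdot\bar q<\cN$, so \eqref{W} is a well defined boost. The new pair has the same deformed sum as $(k,q)$ and the opposite orientation, and is therefore mapped to $(q',k')$.

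\section{Conclusions}
We have extended to all orders the results of \cite{MMMS} for the generalised Snyder models, and identified their symmetry as a triangular quasi-Hopf algebra. In Weyl-type momenta, the deformed sum is the ordinary sum of two Lorentz-transformed momenta, and the transformations are found by solving a quadratic equation. This gives the twist \eqref{FW} in the Poincar\'e algebra, and from it the $R$-matrix, the coassociator and the antipode. For Snyder space the $R$-matrix takes the elementary form \eqref{R}, and the statistics of massive particles is defined for every $\beta>0$.

Beyond formal power series, we have not treated massless particles, negative $\beta$ or non-constant $\psi$. Nor have we considered interactions. In the $\phi^4$ theory on Snyder space, nonassociativity gives rise to inequivalent vertices and to loop diagrams that do not conserve momentum \cite{Twist,MMTY}. It would be interesting to reconsider these effects with Feynman rules that include the $R$-matrix and the coassociator obtained here.

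\end{document}
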